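# Short proofs of the optimal bounds for testing unateness of real-valued functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baleshzar, Chakrabarty, Pallavoor, Raskhodnikova and Seshadhri proved that testing unateness of $f:\{0,1\}^d\to\mathbb R$ at constant distance takes $\Theta(d)$ adaptive queries but $\Theta(d\log d)$ nonadaptive queries. We give a short direct proof of their nonadaptive lower bound, without Ramsey theory or concentration inequalities. We also give short proofs of their upper bounds on hypergrids, including the dimension reduction theorem that they use as a black box. No proof relies on an outside result, and the bounds come out slightly stronger.

## 1. Introduction

Let $n\ge2$. A function $f:[n]^d\to\mathbb R$ is *monotone* if it is nondecreasing in every coordinate. It is *unate* if, in each coordinate, it is either nondecreasing or nonincreasing. It is *$\varepsilon$-far* if it differs from every unate function on at least an $\varepsilon$ fraction of the points.

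An *$\varepsilon$-tester* queries $f$, accepts unate functions with probability at least $2/3$, and rejects $\varepsilon$-far functions with probability at least $2/3$. It is *one-sided* if it always accepts unate functions. It is *nonadaptive* if its queries do not depend on the answers. Logarithms are base 2.

### Previous results

Unateness testing was first studied for Boolean functions on the hypercube, by Goldreich et al. [GGLRS] and later by Khot and Shinkar [KS]. For real-valued functions, the best results I know of are those of Baleshzar et al. [BCPRS]. In the numbering of their arXiv version, they are:

* **Theorem 1.2, their main technical result.** Every nonadaptive $1/8$-tester on $\{0,1\}^d$, even with two-sided error, makes $\Omega(d\log d)$ queries.
* **Theorem 1.1.** On $[n]^d$ there are one-sided $\varepsilon$-testers that make $O(\frac d\varepsilon\log n)$ adaptive queries, or $O(\frac d\varepsilon(\log\frac d\varepsilon+\log n))$ nonadaptive queries.

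Their Theorem 1.3 adapts a lower bound for adaptive monotonicity testers from [CS14]. Belovs [Bel] later gave a direct proof of that monotonicity bound. I know of no later simplification of Theorems 1.1 and 1.2.

### What is new

We give simpler proofs of both theorems, in the following stronger forms.

**Theorem A.** Let $d\ge3$. Every nonadaptive $1/4$-tester on $\{0,1\}^d$, even with two-sided error, makes at least $\frac d{90}\log\frac d3$ queries. This holds even for functions with integer values in $[0,d^2\log d]$.

**Theorem B.** On $[n]^d$ there are one-sided $\varepsilon$-testers that make $O(\frac d\varepsilon\log n)$ adaptive queries, or $O(\frac d\varepsilon(\log d+\log n))$ nonadaptive queries.

A $1/8$-tester is also a $1/4$-tester, so Theorem A implies their Theorem 1.2. Theorem B removes the $\log(1/\varepsilon)$ term from their Theorem 1.1. The simplifications are as follows.

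| Ingredient of [BCPRS] | Replacement here |
|---|---|
| Ramsey-theoretic reduction to comparison-based testers [Fis, CS14], followed by an analysis of signed graphs | Random additive offsets |
| Two rounds of Chernoff bounds to show that most negative instances are far | A balanced construction in which all of them are far |
| Captured coordinates, an abort event, and a lemma on edge-colored forests | One leave-one-out count |
| Dimension reduction [CDJS], proved with weighted matchings and alternating paths | Perturb an $L_1$-closest monotone function and sort it |
| A structural lemma on the tree tester, with three claims and a case analysis | Also query the two endpoints of the line |

**Borrowed ideas.** From [BCPRS] we keep the plan of the lower bound: a hidden set of random size, one active coordinate per block, and a collision bound summed over sizes. We also keep their two-part tester design and their adaptive resampling rule. Belovs [Bel] used random offsets to avoid Ramsey theory for monotonicity. Adding a multiple of the Hamming weight appears in [BBM], and oppositely oriented subcubes appear in [CWX]. The leave-one-out count is the argument behind Bondy's theorem [Bon]. Sorting along lines goes back to [GGLRS, DGLRRS] and is used for $L_1$ distance in [Fer]. The binary search test is from [EKKRV]. Our random budgets are a variant of Levin's work investment strategy (see [BRY]).

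## 2. The lower bound: proof of Theorem A

Let $N=2^\ell$ be the power of two with $d/6<N\le d/3$. Put
$$D=d-1-\ell\ge2N,\qquad L=N(\ell+1).$$
Write a point of $\{0,1\}^d$ as $(b,j,x)$, where $b\in\{0,1\}$, $j\in\{0,1\}^\ell$ and $x\in\{0,1\}^D$. We also read $j$ as an integer in $\{0,\dots,N-1\}$. Fixing $b$ gives a *half* of the cube, and fixing $(b,j)$ gives a *block*.

Make the following random choices, each uniformly given the earlier ones:

* a size $m\in\{1,2,4,\dots,N\}$ and a set $R\subseteq[D]$ of size $m$;
* two independent bijections $\rho_0,\rho_1:\mathbb Z_m\to R$;
* a vector $\sigma\in\{0,1\}^R$.

The *active coordinate* of block $(b,j)$ is $\rho_b(j\bmod m)$. The *cell* of a point is the binary string $w=(b,j,x_{[D]\setminus R})$, and $|w|$ denotes its Hamming weight. Give each cell an independent uniform offset $U_w\in\{0,\dots,L-1\}$. For $\theta\in\{0,1\}$, define
$$f_\theta(b,j,x)=L|w|+U_w+(x_r\oplus\sigma_r\oplus\theta b),\qquad\text{where } r=\rho_b(j\bmod m).\tag{1}$$
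The values are integers between $0$ and $Ld\le d^2\log d$.

### Step 1. The function $f_0$ is always unate, and $f_1$ is always $1/4$-far

Raising a bit of $w$ increases $L|w|$ by $L$, while the rest of (1) always lies in $[0,L]$. So $f_0$ is nondecreasing in these bits. In a direction $r\in R$, all nonconstant edges of $f_0$ have the orientation given by $\sigma_r$. Hence $f_0$ is unate.

The edges that run along the active coordinate of their block form a perfect matching of the cube. Each $r\in R$ is active in exactly $N/m$ blocks of each half. Under $f_1$, its matching edges are strictly increasing in one half and strictly decreasing in the other. So any unate function differs from $f_1$ at an endpoint of at least half of the matching edges, and hence on at least a quarter of the points.

### Step 2. Without a collision, the answers look alike

Fix a set $Q$ of at most $q$ queries. Say that $r\in R$ is *exposed in half $b$* if some cell of that half has active coordinate $r$ and contains two queries that differ in $x_r$. A *collision* occurs if some $r$ is exposed in both halves. This event depends only on $m,R,\rho_0,\rho_1$.

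**Claim 1.** Fix $m,R,\rho_0,\rho_1$ with no collision. Then the distributions of $f_0|_Q$ and $f_1|_Q$ are within $q/L$ in total variation distance.

*Proof.* Let $e_r=1$ if $r$ is exposed in half 1, and $e_r=0$ otherwise. Since $\sigma\oplus e$ is uniform, we may generate $f_1$ from $\sigma\oplus e$ and $f_0$ from $\sigma$. Now fix $\sigma$. In a cell of half $b$ with active coordinate $r$, the last terms of $f_0$ and $f_1$ are
$$x_r\oplus\sigma_r\qquad\text{and}\qquad x_r\oplus\sigma_r\oplus e_r\oplus b.$$
If $x_r$ takes both values on the queries in this cell, then $e_r=b$ because there is no collision, so the two terms are equal. Otherwise both terms are constant on those queries. In either case they differ there by a constant in $\{-1,0,1\}$.

Shifting $U_w$ by that constant changes its distribution by at most $1/L$ in total variation. The offsets are independent, and at most $q$ cells contain a query. ∎

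### Step 3. Collisions are rare

**Claim 2.** $\Pr[\text{collision}]\le4q/L$.

*Proof.* Given $m$ and $R$, choose a uniform $r\in R$ and a uniform $N$-element set $H\subseteq[D]\setminus R$, independently of each other and of $\rho_0,\rho_1$. Call a block *marked* if it contains two queries that agree on $H$ and differ at $r$. Let $A$ be the number of marked blocks.

Whatever $m$ is, symmetry makes $(r,H)$ uniform among all pairs with $|H|=N$ and $r\notin H$. So **$A$ is independent of $m$**.

To bound $\mathbb E A$, condition on $S=H\cup\{r\}$. Then $r$ is uniform in $S$. Take a block with $k\ge1$ queries. Reveal the coordinates in $S$ in increasing order, and keep these queries partitioned by the bits revealed so far. At most $k-1$ steps split a class. If two queries agree on $S\setminus\{r\}$ and differ at $r$, then the step that reveals $r$ splits a class. So the block is marked with probability at most $(k-1)/(N+1)$. Summing over blocks gives
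$$\mathbb EA\le q/N.$$

Now fix $m,R,r,H$. Queries in the same cell agree on $H$. So if $r$ is exposed in half $b$, it is active in a marked block of that half. This has probability at most $\min(1,A/m)$ over $\rho_b$, and $\rho_0,\rho_1$ are independent. Since $r$ is uniform in $R$, a union bound gives
$$\Pr[\text{collision}\mid m]\le m\Pr[r\text{ is exposed in both halves}\mid m]\le\mathbb E\min(m,A^2/m).$$
Average over the $\ell+1$ powers of two $m$. Each geometric series below is at most $2A$, so
$$\Pr[\text{collision}]\le\frac1{\ell+1}\,\mathbb E\Big[\sum_{m\le A}m+\sum_{m>A}\frac{A^2}m\Big]\le\frac{4\,\mathbb EA}{\ell+1}\le\frac{4q}L.\qquad∎$$

### Conclusion

By Claims 1 and 2, every fixed set $Q$ satisfies
$$d_{\rm TV}(f_0|_Q,\ f_1|_Q)\le5|Q|/L.\tag{2}$$
Fixing the coins of a nonadaptive $q$-query tester fixes its query set and its decision rule. So its acceptance probabilities on $f_0$ and $f_1$ differ by at most $5q/L$. By Step 1 they differ by at least $1/3$. Hence $q\ge L/15\ge\frac d{90}\log\frac d3$. This proves Theorem A. ∎

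## 3. The testers: proof of Theorem B

An *$i$-line* is a set of $n$ points of $[n]^d$ that differ only in coordinate $i$. Write $\|u\|=\sum_x|u(x)|$.

### 3.1 Dimension reduction

The following statement, with the same constant, is due to Chakrabarty, Dixit, Jha and Seshadhri [CDJS]. To my knowledge the proof is new.

**Lemma 1.** Let $f,f_1,\dots,f_d:[n]^d\to\mathbb R$, where each $f_i$ is nondecreasing in coordinate $i$ or nonincreasing in coordinate $i$. Then some unate $g$ satisfies
$$|\{f\ne g\}|\le4\sum_i|\{f\ne f_i\}|.$$

*Proof.* After reversing some coordinates, we may assume that each $f_i$ is nondecreasing in coordinate $i$. Let $T_i$ be the operator that sorts the values on every $i$-line into nondecreasing order. It has two standard properties.

(a) If $u\le v$ pointwise, then $T_iu\le T_iv$, as one sees by comparing $k$-th smallest values. The same comparison on parallel $i$-lines shows that $T_i$ preserves being nondecreasing in any other coordinate.

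(b) $\|f_i-T_iu\|\le\|f_i-u\|$. Indeed, one can sort by swapping inverted pairs, and $|a-c|+|a'-c'|\le|a-c'|+|a'-c|$ whenever $a\le a'$ and $c\le c'$.

The monotone functions form a closed set, so some monotone $g$ minimizes $\|f-g\|$. Choose $\eta>0$ smaller than every nonzero value of $|f-g|$. Move $g$ toward $f$ by $\eta$, and then sort in each direction:
$$u_0=g+\eta\operatorname{sgn}(f-g),\qquad u_i=T_iu_{i-1}\quad(1\le i\le d).$$
The first move gives
$$\|f-u_0\|=\|f-g\|-\eta\,|\{f\ne g\}|.$$
By (a), $u_d$ is monotone, and every $u_i$ lies between the monotone functions $g-\eta$ and $g+\eta$. So $|u_i-u_{i-1}|\le2\eta$, and at every point
$$|f-u_i|-|f-u_{i-1}|\ \le\ |f_i-u_i|-|f_i-u_{i-1}|+4\eta\cdot\mathbf 1[f\ne f_i].$$
Sum over all points and all $i$, and apply (b). Together with the minimality of $g$, this gives
$$\|f-g\|\le\|f-u_d\|\le\|f-g\|-\eta\,|\{f\ne g\}|+4\eta\sum_i|\{f\ne f_i\}|.\qquad∎$$

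### 3.2 Lines

Fix a balanced binary search tree on $[n]$. For $y\in[n]$, let $P_y$ consist of the path from the root to $y$, **together with the endpoints $1$ and $n$**. Thus $|P_y|=O(\log n)$.

For $h:[n]\to\mathbb R$, call $y$ *good* if $h$ is nondecreasing or nonincreasing on $P_y$, and *bad* otherwise. Call $h$ *rising*, *flat* or *falling* according as $h(1)<h(n)$, $h(1)=h(n)$ or $h(1)>h(n)$.

Apply these terms to the restrictions of $f$ to lines. Let $\gamma_i$ be the fraction of points that are bad on their $i$-line. Let $\alpha_i$ and $\beta_i$ be the fractions of $i$-lines that are falling and rising, respectively. Put $\mu_i=\min(\alpha_i,\beta_i)$.

**Lemma 2.** If $f$ is $\varepsilon$-far, then $\sum_i(\gamma_i+\mu_i)\ge\varepsilon/4$.

*Proof.* Suppose $h$ is not falling and $y$ is good. Then $h$ is nondecreasing on $P_y$: if it is nonincreasing there, $h(1)\le h(n)$ forces it to be constant there.

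For good points $y<y'$, their lowest common ancestor $z$ lies in $P_y\cap P_{y'}$ and satisfies $y\le z\le y'$. Hence $h(y)\le h(z)\le h(y')$. So $h$ can be made nondecreasing by changing it only at bad points.

Repair every $i$-line that is not falling in this way, and overwrite the falling ones with a constant. This makes $f$ nondecreasing in coordinate $i$ and changes at most a $\gamma_i+\alpha_i$ fraction of its values. Symmetrically, changing a $\gamma_i+\beta_i$ fraction suffices to make $f$ nonincreasing in coordinate $i$. Let $f_i$ be the cheaper of the two repairs, and apply Lemma 1. ∎

### 3.3 The algorithms

To *probe* direction $i$, query the two endpoints of a uniformly random $i$-line. Each tester runs the path test below and then one of the two endpoint tests. It rejects exactly when it finds a bad point, or finds a rising and a falling line in the same direction. So it never rejects a unate function. In the failure estimates, let $f$ be $\varepsilon$-far.

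**Path test.** Repeat $\lceil16d/\varepsilon\rceil$ times: choose a uniform direction $i$ and a uniform point, and check whether the point is bad on its $i$-line.

This takes $O(\frac d\varepsilon\log n)$ nonadaptive queries. If $\sum_i\gamma_i\ge\varepsilon/8$, it fails to reject with probability at most $e^{-2}<1/6$. By Lemma 2, we may now assume that $\sum_i\mu_i\ge\varepsilon/8$.

**Adaptive endpoint test.** Repeat $\lceil16d/\varepsilon\rceil$ times: choose a uniform direction $i$ and probe it. If the line is not flat, keep probing $i$ until another probe returns a line that is not flat.

Let $p=\alpha_i+\beta_i$. If $p=0$, the round takes one probe. Otherwise it takes $1+p\cdot\frac1p=2$ probes in expectation, and it rejects with probability $2\alpha_i\beta_i/p\ge\mu_i$. So the expected total cost is $O(d/\varepsilon)$. Each round rejects with probability at least $\varepsilon/(8d)$, so the test fails with probability at most $e^{-2}<1/6$.

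**Nonadaptive endpoint test.** For each $i$, choose an independent uniform $t_i\in[d]$, and probe direction $i$ exactly $\lceil128d/(\varepsilon t_i)\rceil$ times.

By the harmonic sum, the expected cost is $O(\frac d\varepsilon\log 2d)$. Call $i$ *lucky* if $t_i\le32d\mu_i/\varepsilon$. This has probability at least $\min(1,\,32\mu_i/\varepsilon-1/d)$. Either one of these probabilities equals 1, or they sum to at least $4-1=3$. So no direction is lucky with probability at most $e^{-3}$.

A lucky direction gets at least $4/\mu_i$ probes. It therefore misses the rising lines or the falling lines with probability at most $2e^{-4}$. The test fails with probability at most $e^{-3}+2e^{-4}<1/6$.

**Worst-case cost.** The bounds on expected cost hold for every $f$. Stop and accept if the number of queries would exceed six times the bound. By Markov's inequality, this adds at most $1/6$ to the failure probability. It preserves one-sidedness and nonadaptivity. This proves Theorem B. ∎

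## Appendix. Two complements

Neither is needed for Theorems A and B.

### Small distances and hypergrids

**Corollary.** For even $n$ and $2^{-d/2}\le\varepsilon\le1/4$, every nonadaptive $\varepsilon$-tester on $[n]^d$ makes $\Omega(\frac d\varepsilon\log d)$ queries. So in this range the nonadaptive complexity on the hypercube is $\Theta(\frac d\varepsilon\log d)$.

*Proof.* Let $s=\lfloor\log\frac1{4\varepsilon}\rfloor\le d/2$. Take $f_\theta$ and $L$ from Section 2 in dimension $d-s$. For a uniform $z^*\in\{0,1\}^s$, put
$$F_\theta(z,v)=Ld\,|z|+\mathbf 1[z=z^*]\,f_\theta(v).$$
Then $F_0$ is unate, and $F_1$ has distance at least $2^{-s}/4\ge\varepsilon$ from unate. A fixed set of $q$ queries has on average $2^{-s}q$ points with $z=z^*$. Averaging (2) over $z^*$ shows that a tester needs $q\ge2^sL/15=\Omega(\frac d\varepsilon\log d)$.

For even $n$, compose $F_\theta$ with the map $a\mapsto\mathbf 1[a>n/2]$ in each coordinate. This preserves unateness. It does not decrease the distance, because the grid is partitioned into the cubes $\prod_i\{a_i,a_i+n/2\}$ with $a_i\le n/2$, and each carries a copy of $F_\theta$. ∎

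### The adaptive lower bound

For completeness we prove Theorem 1.3 of [BCPRS], taking $n$ to be a power of two as they do. This part is not new. It combines the argument of [Bel] with the observation in [BCPRS] that such instances are far from unate.

**Proposition.** If $n$ is a power of two and $\varepsilon\le1/4$, every $\varepsilon$-tester on $[n]^d$ makes at least $(d\log n-\log\frac1\varepsilon)/(8\varepsilon)$ queries.

*Proof.* Let $k=d\log n$. Identify $[n]^d$ with $\{0,1\}^k$ by concatenating binary expansions, most significant bit first. Put $s=\lfloor\log\frac1\varepsilon\rfloor-1\ge1$. We may assume $s<k$.

For each binary string $w$ of length less than $k$, choose an independent uniform $U_w\in\{0,\dots,M-1\}$. Let $h(x)$ be the $k$-digit number in base $M+1$ whose $t$-th most significant digit is $U_{x_1\dots x_{t-1}}+x_t$. This function increases in lexicographic order, so it is monotone.

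For $z\in\{0,1\}^s$ and $s<t\le k$, define $h_{z,t}$ by replacing $x_t$ with $1-x_t$ in digit $t$ whenever $x$ begins with $z$. The pairs of points that differ only in bit $t$ form a perfect matching along one grid direction. Under $h_{z,t}$, a $2^{-s}$ fraction of these pairs decrease and the rest increase. So its distance from unate is at least $2^{-s-1}\ge\varepsilon$.

Let $K=2^s(k-s)$ be the number of pairs $(z,t)$, and fix the coins of a tester that makes $q\le K$ queries. A transcript *cuts* $(z,t)$ if two of its queries begin with $z$ and first differ at bit $t$. It cuts at most $q$ pairs, since the prefix tree of its queries has at most $q$ branching nodes.

A transcript that is possible under $h$ occurs exactly when the offsets at all proper prefixes of its queries take prescribed values. Suppose none of these values is $0$ or $M-1$. This excludes transcripts of total probability at most $2^{k+1}/M$. If the transcript does not cut $(z,t)$, it has the same probability under $h_{z,t}$, since some prescribed values merely shift by $\pm1$.

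Sum over accepting transcripts, and average over $(z,t)$ and the coins:
$$\tfrac13\ge\big(\tfrac23-2^{k+1}/M\big)(1-q/K).$$
Letting $M\to\infty$ gives $q\ge K/2$. Since $2^s\ge1/(4\varepsilon)$, the bound follows. ∎
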